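\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ins}{int}

\title{Werner's measure on self-avoiding loops without SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Werner's theorem that, up to a constant factor, exactly one measure on simple loops in the plane and on Riemann surfaces is invariant under conformal maps and under restriction. The difficult point, invariance in annuli, has so far been obtained from the theory of SLE. We deduce it from the uniqueness part of the theorem and a first-order computation with diffeomorphisms of the circle.
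\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of Werner's theorem \cite{W} on the conformally invariant measure on self-avoiding loops. A self-avoiding loop, or simply a \emph{loop}, is a subset of a surface that is homeomorphic to a circle. Brownian loops, which are not of this kind, will always be given their full name.

If $\mu$ is a measure on loops, we write $\mu_D$ for its restriction to the loops contained in $D$, and $\Phi\circ\mu$ for its image under a map $\Phi$. A measure $\mu$ on planar loops satisfies \emph{conformal restriction} if
$$\Phi\circ\mu_D=\mu_{\Phi(D)}$$
for every domain $D\subset\C$, of any connectivity, and every conformal (injective and holomorphic) map $\Phi:D\to\C$. It is \emph{non-trivial} if there are $0<\delta<\Delta$ and a disc of radius $\Delta$ in which the loops of diameter at least $\delta$ have positive and finite mass.

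\begin{theorem}[Werner]\label{T1}
There is a non-trivial measure on planar loops that satisfies conformal restriction, and any two such measures are proportional.
\end{theorem}

Now let a measure $\mu_S$ on the loops of $S$ be given for every Riemann surface $S$. This family satisfies conformal restriction if every conformal embedding $\Phi:S'\to S$ carries $\mu_{S'}$ to the restriction of $\mu_S$ to the loops in $\Phi(S')$. We call the family non-trivial if $\mu_\C$ is.

\begin{theorem}[Werner]\label{T2}
There is a non-trivial family $(\mu_S)$ that satisfies conformal restriction, and any two such families are proportional.
\end{theorem}

As in \cite{W}, the measure $\mu$ will be that of the outer boundary of a Brownian loop. Uniqueness is easy, and so is the invariance of $\mu$ in simply connected domains. The difficulty lies with annuli. When the outer boundary goes around an annulus, the Brownian loop itself may enter the hole, where a conformal map of the annulus is not defined. We deal with this in three steps.

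\begin{itemize}
\item Map the inside of the outer boundary conformally onto the unit disc $\U$. The Brownian loop becomes a random set $X$, and uniqueness forces $X$ to be independent of the outer boundary. Let $p(K)$ be the probability that $X$ avoids a set $K$.

\item Discard the Brownian loops that enter the hole of the annulus. What remains is conformally invariant, and its outer boundary has a density with respect to $\mu$ that is a value of $p$. So it is enough to show that $p(K)$ depends only on the modulus of $\U\setminus K$.

\item Two sets $K$ with the same modulus are related by an analytic diffeomorphism of the circle, and the ratio of the two values of $p$ is a homomorphism on the group of these diffeomorphisms. It equals $1$ on rotations and on their conjugates. These account for all infinitesimal diffeomorphisms, so it equals $1$ everywhere.
\end{itemize}

Section \ref{S2} compares this argument with earlier work. Section \ref{S3} proves uniqueness, and Section \ref{S4} constructs $\mu$ and $X$. Section \ref{S5}, on annular regions, contains the new part of the proof. Both theorems are completed in Section \ref{S6}.

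\section{Background and earlier work}\label{S2}

{\bf Earlier proofs.}
All the existence proofs that we know of use Schramm--Loewner evolutions. To treat annuli, Werner \cite{W} decomposes the Brownian loop measure into bubbles along a Loewner chain \cite{LW} and identifies the outer boundary of a bubble as a limit of SLE$_{8/3}$ curves \cite{LSW}. He then uses that these curves are simple \cite{RS} and obey the restriction formula with exponent $5/8$ \cite{LSW}. Bauer \cite{Ba} dispenses with Brownian loops and integrates SLE$_{8/3}$ bubbles directly, using the same properties of SLE$_{8/3}$ and Schramm's left-passage formula. Zhan \cite{Z} constructs SLE$_\kappa$ loop measures for all $\kappa\in(0,8)$ by means of Minkowski content.

The proof below involves no SLE, Loewner chain, bubble measure or computation of an exponent. Besides textbook facts it quotes two results: the Brownian loop measure is conformally invariant \cite{LW}, and the outer boundary of a Brownian loop is a simple curve \cite{BL}. These are the inputs of the simply connected case in \cite{W}. Our point is that the general case needs no others.

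\medbreak
{\bf Borrowed ideas.}
The construction of $\mu$, the uniqueness lemma and the passage from annuli to surfaces come from \cite{W}. So does the observation that restricting the Brownian loop measure to a conformally invariant event only multiplies the measure of the outer boundary by a constant. Our proof of formula (\ref{cr}) is Bauer's \cite{Ba}. The independence of $X$ from the outer boundary is due to Qian \cite[Proposition 3.6]{Q}, after a similar result for loop-soup clusters by Qian and Werner \cite{QW}. We derive it from the uniqueness lemma, so that no circularity can arise.

The closest precedent for Section \ref{S5} is in Benoist's study \cite{Be} of the possible restriction formulas for loop measures. He shows that a certain quantity does not depend on the embedding of an annulus by forming a homomorphism on the analytic circle diffeomorphisms, which is trivial as a consequence of Herman's linearization theorem \cite{H}. We apply the same device to $p$. Because $p$ is monotone, Herman's theorem can be replaced by the classical remark that a vector field on the circle without zeros is conjugate to a constant one.

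\section{Simply connected domains: Uniqueness}\label{S3}

We begin with notation. Let $\T=\partial\U$. For a planar loop $\gamma$, let $\ins\gamma$ be the bounded component of its complement, and put $\hat\gamma=\gamma\cup\ins\gamma$ and $R(\gamma)=\max_{z\in\gamma}|z|$. The loop \emph{surrounds} the subsets of $\ins\gamma$. The set of loops that surround the origin is denoted by $\Lambda$.

Sets of compact sets carry the Borel $\sigma$-field of the Hausdorff distance. It is generated by the events $\{Z\subset O\}$, and also by the events $\{Z\cap O\ne\emptyset\}$, with $O$ open. On planar loops it is generated by the events $\{z\notin\hat\gamma\}$ as well. Indeed, $z\notin\hat\gamma$ means that $\gamma$ misses one of countably many polygonal rays from $z$ to infinity. Conversely, an open disc meets $\gamma$ if and only if it contains a rational point of $\hat\gamma$ and a rational point of $\C\setminus\hat\gamma$.

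An \emph{annular region} is the region $A=\ins\eta_2\setminus\hat\eta_1$ between two loops, where $\eta_2$ surrounds $\eta_1$. Its \emph{hole} is $\hat\eta_1$, and $A$ is \emph{around the origin} if $\eta_1\in\Lambda$. Let $\cU_A$ be the set of loops in $A$ that surround the hole. We will use the following standard covering property.

\begin{itemize}
\item[(C)] Every loop $\gamma$ in an open set $D\subset\C$ belongs to $\cU_A$ for one of the countably many annular regions $A$ with $\overline A\subset D$ that are bounded by polygons with rational vertices. If $\gamma\in\Lambda$, one can take $A$ around the origin.
\end{itemize}

In particular the sets $\cU_A$ generate our $\sigma$-field, which is therefore the one used in \cite{W}.

\begin{proposition}\label{P3}
Any two non-trivial measures on planar loops that satisfy conformal restriction are proportional.
\end{proposition}

We first treat loops around the origin. Call a conformal map $\Phi:V\to V'$ \emph{normalized} if $V$ and $V'=\Phi(V)$ are bounded simply connected domains containing $0$, $\Phi(0)=0$ and $\Phi'(0)>0$. Let $f_V$ be the normalized map from $\U$ onto $V$. A measure $\lambda$ on $\Lambda$ is \emph{admissible} if $\Phi\circ\lambda_V=\lambda_{V'}$ for all normalized maps $\Phi:V\to V'$, and if
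$$c(\lambda):=\lambda(1\le R<e)<\infty.$$

\begin{lemma}\label{L4}
An admissible measure $\lambda$ is determined by the number $c=c(\lambda)$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Dilations of arbitrarily large discs are normalized maps, so $\lambda$ is scale-invariant. Its image under $\log R$ is therefore $c$ times Lebesgue measure.

Let $V$ be as above, let $\eps\U\subset V$, and let $t\to0+$. Applying $f_V$ gives
$$\lambda\big(\gamma\subset V,\ \gamma\not\subset f_V(t\U)\big)=\lambda(t\le R<1)=c\log(1/t).$$
The set $f_V(t\U)$ lies between two discs centred at $0$ with radii $(1+o(1))\,tf_V'(0)$, so
$$\lambda\big(\gamma\subset\eps\U,\ \gamma\not\subset f_V(t\U)\big)=c\log\frac{\eps}{tf_V'(0)}+o(1).$$
By subtraction, $\lambda(\gamma\subset V,\ \gamma\not\subset\eps\U)=c\log(f_V'(0)/\eps)$. Hence, for any two such domains $V_2\subset V_1$,
\begin{equation}\label{cr}
\lambda(\gamma\subset V_1,\ \gamma\not\subset V_2)=c\log\big(f_{V_1}'(0)/f_{V_2}'(0)\big).
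\end{equation}

A loop $\gamma\in\Lambda$ lies in $V$ if and only if $\hat\gamma$ does. So it lies in both $V$ and $V'$ if and only if it lies in the component of $V\cap V'$ that contains $0$, which is simply connected. The events $\{\gamma\subset V\}$ thus form a $\pi$-system on $\Lambda$. They generate the $\sigma$-field, because $\{z\notin\hat\gamma\}$ is their union over the rational polygons $V$ that omit $z$. The intersection of $\{\gamma\subset V\}$ with $\{1/n\le R<n\}$ is an event of the form (\ref{cr}). It follows that $c$ determines the finite measure $\lambda 1_{\{1/n\le R<n\}}$ for every $n$, and hence $\lambda$.
\end{proof}

\begin{proof}[Proof of the proposition]
Such a measure is invariant under translations and dilations. The rational translates of $\Lambda$ cover all loops, so the measure is determined by its restriction $\lambda$ to $\Lambda$, and $\lambda\ne0$. A loop of $\Lambda$ has diameter at least $R(\gamma)$, so non-triviality gives $\lambda(\delta\le R<\Delta)<\infty$. By scaling, $c(\lambda)<\infty$. Thus $\lambda$ is admissible, and by the lemma any two non-zero admissible measures are proportional.
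\end{proof}

\section{Simply connected domains: Construction}\label{S4}

\subsection{Brownian loops and their outer boundaries}

Let $P_{z,t}$ be the law of the trace $Z$ of a planar Brownian bridge from $z$ to $z$ of duration $t$. The Brownian loop measure, viewed as a measure on compact sets, is
$$M=\int_\C d^2z\int_0^\infty\frac{dt}{2\pi t^2}\,P_{z,t}.$$
The \emph{outer boundary} $\gamma(Z)$ is the boundary of the unbounded component of $\C\setminus Z$. Here are the two results that we quote.

\begin{itemize}
\item[(B1)] (Lawler and Werner \cite[Section 4.1]{LW}.) For every domain $D\subset\C$ and every conformal map $\Phi:D\to\C$, one has $\Phi\circ M_D=M_{\Phi(D)}$, where $M_D=M1_{\{Z\subset D\}}$.
\item[(B2)] (Burdzy and Lawler \cite{BL}.) Almost surely under $P_{0,1}$, and hence for $M$-almost every $Z$, the set $\gamma(Z)$ is a loop.
\end{itemize}

We discard the exceptional null set in (B2). By the Jordan curve theorem, for any loop $\gamma$,
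\begin{equation}\label{outer}
\gamma(Z)=\gamma\quad\Longleftrightarrow\quad\gamma\subset Z\subset\hat\gamma.
\end{equation}
A point lies outside $\hat\gamma(Z)$ exactly when a polygonal ray from it misses $Z$, so the map $Z\mapsto\gamma(Z)$ is measurable. From now on, $\mu$ is the image of $M$ under this map, and $\nu$ is the restriction of $\mu$ to $\Lambda$. The measure $\mu$ is translation-invariant because $M$ is.

The diameter of a Brownian bridge has a fourth moment, so by scaling $P_{z,t}(\operatorname{diam}Z\ge\delta)\le\min(1,Ct^2/\delta^4)$. The Brownian loops of diameter at least $\delta$ in a given disc therefore have finite mass. Also, a Brownian bridge stays uniformly close to any given closed path with the same root and duration with positive probability. Taking paths that wind once around the origin, we get
\begin{equation}\label{pos}
M\big(Z\subset A,\ \gamma(Z)\in\cU_A\big)>0\quad\text{for }A=\{a<|z|<b\},\quad 0<a<b.
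\end{equation}
With (\ref{outer}), these two remarks show that $\mu$ is non-trivial and that $0<c(\nu)<\infty$.

\subsection{The Brownian loop seen from its outer boundary}

For $\gamma\in\Lambda$, let $f_\gamma$ be the normalized map from $\U$ onto $\ins\gamma$. If $\gamma_n\to\gamma$ in $\Lambda$ for the Hausdorff distance, then $f_{\gamma_n}\to f_\gamma$ and $f_{\gamma_n}^{-1}\to f_\gamma^{-1}$ locally uniformly. This is Carath\'eodory's kernel theorem \cite[Section 1.4]{P}. It applies because every compact subset of $\ins\gamma$ eventually lies in $\ins\gamma_n$, and every point of $\gamma$ is a limit of points of $\gamma_n$.

When $\gamma=\gamma(Z)\in\Lambda$, define the compact set
$$X(Z)=\T\cup\{z\in\U:\ f_\gamma(z)\in Z\}.$$
It depends measurably on $Z$, by the continuity just noted.

\begin{lemma}\label{L5}
The measure $\nu$ is admissible. Moreover, there is a probability measure $P$ such that the image of $M1_{\{\gamma(Z)\in\Lambda\}}$ under $Z\mapsto(\gamma(Z),X(Z))$ is $\nu\otimes P$.
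\end{lemma}

\begin{proof}
For a measurable set $H$ of compact sets, define a measure on $\Lambda$ by
$$\nu^H(E)=M\big(\gamma(Z)\in E,\ X(Z)\in H\big).$$
Let $\Phi:V\to V'$ be normalized, and let $\gamma=\gamma(Z)\in\Lambda$. By (\ref{outer}), $\gamma\subset V$ if and only if $Z\subset V$, and in that case $\Phi(\gamma)$ is the outer boundary of $\Phi(Z)$. Since $f_{\Phi(\gamma)}=\Phi\circ f_\gamma$, we also have $X(\Phi(Z))=X(Z)$. The same holds for $\Phi^{-1}$. So (B1) and the bound $\nu^H\le\nu$ show that every $\nu^H$, and in particular $\nu$, is admissible.

Put $P(H)=c(\nu^H)/c(\nu)$. This is a probability measure, and Lemma \ref{L4} gives $\nu^H=P(H)\,\nu$.
\end{proof}

For compact $K\subset\U$ and $0<s<1$, set
$$p(K)=P(X\cap K=\emptyset),\qquad h(s)=p(s\overline\U).$$
The function $p$ is non-increasing in $K$. Since $X$ is compact, $p(K_n)\to p(K)$ whenever $K_n$ decreases to $K$.

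Finally, $p$ is positive. Indeed, take $Z$ in the event (\ref{pos}) with $A=\{s<|z|<1\}$. The Schwarz lemma gives $f_{\gamma(Z)}(s\overline\U)\subset s\overline\U$, so $X(Z)$ avoids $s\overline\U$. Thus $h(s)>0$ for all $s<1$.

\section{Annular regions}\label{S5}

This section is devoted to the following statement.

\begin{proposition}\label{P6}
If $\Phi$ is a conformal map from an annular region $A$ onto an annular region $A'$, then $\Phi\circ(\mu1_{\cU_A})=\mu1_{\cU_{A'}}$.
\end{proposition}

By translation invariance, we may assume that $A$ and $A'$ are around the origin, and replace $\mu$ by $\nu$. Let $K$ and $K'$ be their holes. The map $\Phi$ sends $\cU_A$ onto $\cU_{A'}$, since these are the sets of non-contractible loops. Call $\Phi$ \emph{direct} if it matches the two inner boundaries; otherwise it exchanges inner and outer boundaries. If $\Phi$ is direct, then
\begin{equation}\label{ring}
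\Phi(\ins\gamma\setminus K)=\ins\Phi(\gamma)\setminus K'\qquad\text{for all }\gamma\in\cU_A.
\end{equation}

Suppose that $\gamma=\gamma(Z)\in\cU_A$. Then $Z\subset A$ if and only if $Z$ avoids $K$, that is, if and only if $X(Z)$ avoids $f_\gamma^{-1}(K)$. By Lemma \ref{L5} and Fubini's theorem, for measurable $E\subset\cU_A$,
$$M\big(Z\subset A,\ \gamma(Z)\in E\big)=\int_E p\big(f_\gamma^{-1}(K)\big)\,\nu(d\gamma).$$
By (\ref{outer}) and (\ref{ring}), a direct map $\Phi$ sends the event on the left onto the event $\{Z\subset A',\ \gamma(Z)\in\Phi(E)\}$. So, for direct $\Phi$, (B1) gives
\begin{equation}\label{key}
\int_E p\big(f_\gamma^{-1}(K)\big)\,\nu(d\gamma)=\int_{\Phi(E)}p\big(f_\gamma^{-1}(K')\big)\,\nu(d\gamma).
\end{equation}
This is the identity that we want, apart from the weights. To learn about the weights, we apply it to loops close to the unit circle, for which $f_\gamma$ is almost the identity.

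Let $G$ be the group of orientation-preserving real-analytic diffeomorphisms of $\T$. For $0<\rho<1$, say that $\sigma\in G$ is \emph{$\rho$-regular} if it extends to a conformal map from $\{\rho<|z|<1/\rho\}$ into $\C\setminus\{0\}$. Every $\sigma\in G$ is $\rho$-regular for $\rho$ close to $1$. The extension maps $\{\rho<|z|<1\}$ into $\U$, and we put
$$K^\sigma_s=\U\setminus\sigma\big(\{s<|z|<1\}\big),\qquad\rho\le s<1.$$
For $s>\rho$, this is the closed Jordan domain bounded by the loop $\sigma(s\T)\in\Lambda$. Each $K_s^\sigma$ lies in the interior of $K_t^\sigma$ for $t>s$, and is the intersection of these sets.

\begin{lemma}\label{L7}
There is a homomorphism $r$ from $G$ to the multiplicative group $(0,\infty)$ such that, for every $\rho$-regular $\sigma$,
\begin{equation}\label{char}
h(s)=r(\sigma)\,p(K_s^\sigma),\qquad\rho\le s<1.
\end{equation}
\end{lemma}

\begin{proof}
Call a sequence of measurable sets $E_n\subset\Lambda$ \emph{shrinking} if $\nu(E_n)>0$ and the loops of $E_n$ tend uniformly to $\T$ for the Hausdorff distance. Then $\nu(E_n)<\infty$ for large $n$. By (\ref{pos}), the sets $\cU_{\{1<|z|<1+1/n\}}$ form a shrinking sequence.

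Let $\sigma$ be $\rho$-regular, and write $K_s=K_s^\sigma$ and $k(s)=p(K_s)$. Choose $s\in(\rho,1)$ at which the monotone functions $h$ and $k$ are both continuous. This excludes only countably many values. For each small $\eps>0$, the kernel theorem shows that
$$K_{s-\eps}\subset f_\gamma^{-1}(K_s)\subset K_{s+\eps}$$
for all $\gamma\in\Lambda$ close enough to $\T$. Hence $p(f_\gamma^{-1}(K_s))\to k(s)$ as $\gamma\to\T$. In the same way, $p(f_\gamma^{-1}(s\overline\U))\to h(s)$.

Now $\sigma$ is a direct map from $\{s<|z|<1/s\}$ onto an annular region with hole $K_s$. Applying (\ref{key}) to the sets of any shrinking sequence, we obtain
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\nu(\sigma(E_n))}{\nu(E_n)}=\frac{h(s)}{k(s)}.
\end{equation}
The left side does not depend on $s$, and the right side does not depend on the sequence. Define $r(\sigma)\in(0,\infty)$ as their common value. Then (\ref{char}) holds for a dense set of $s$. It holds on all of $[\rho,1)$ because $h$ and $k$ are right-continuous.

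If $\tau\in G$, the sets $\tau(E_n)$, for large $n$, again form a shrinking sequence by (\ref{ratio}). Therefore
\[
r(\sigma\circ\tau)=\lim_{n\to\infty}\frac{\nu(\sigma(\tau(E_n)))}{\nu(\tau(E_n))}\cdot\frac{\nu(\tau(E_n))}{\nu(E_n)}=r(\sigma)\,r(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{L8}
For all $\sigma\in G$, one has $r(\sigma)=1$.
\end{lemma}

\begin{proof}
For rotations this is clear from (\ref{char}). Write $z=e^{ix}$, and represent the elements of $G$ by their lifts. These are the real-analytic maps $\R\to\R$ that have positive derivative and commute with $x\mapsto x+2\pi$. We claim that if $\omega_t(x)$ is a family of lifts, real-analytic in $(t,x)$, with $\omega_0=\mathrm{id}$, then
\begin{equation}\label{second}
r(\omega_t)=1+O(t^2)\qquad\text{as }t\to0.
\end{equation}
Let $v=\partial_t\omega_t|_{t=0}$, which is a periodic analytic function.

Suppose first that $v=0$. By periodicity and compactness, $\omega_t(x)-x$ extends to a bounded holomorphic function on $\{|t|<\eta,\ |\operatorname{Im}x|<2\eta\}$ for some $\eta>0$. It vanishes to second order at $t=0$. So both $\omega_t(x)-x$ and $\omega_t'(x)-1$ are $O(t^2)$, uniformly on the strip $|\operatorname{Im}x|<\eta$. As the strip is convex, $\omega_t$ is injective on it for small real $t$. The map $e^{ix}\mapsto e^{i\omega_t(x)}$ is then $e^{-\eta}$-regular, and it moves points by $O(t^2)$. The monotone function $h$ is differentiable at some $s\in(e^{-\eta},1)$. For a constant $C$ and all small $t$, we have
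$$(s-Ct^2)\overline\U\subset K_s^{\omega_t}\subset(s+Ct^2)\overline\U.$$
Thus $p(K_s^{\omega_t})=h(s)+O(t^2)$, and (\ref{second}) follows from (\ref{char}).

For general $v$, choose $a>\max|v|$ and put
$$g(x)=b\int_0^x\frac{dy}{a+v(y)},\qquad\tau_t(x)=g^{-1}\big(g(x)+bt\big)-at,$$
where $b>0$ is chosen so that $g(2\pi)=2\pi$. Then $g$ is a lift, and $\tau_t$ is a conjugate of a rotation followed by a rotation. Hence $r(\tau_t)=1$. Moreover $\tau_0=\mathrm{id}$ and $\partial_t\tau_t|_{t=0}=b/g'-a=v$. The first case therefore applies to $\tau_t^{-1}\circ\omega_t$, and $r(\omega_t)=r(\tau_t^{-1}\circ\omega_t)=1+O(t^2)$. This proves the claim.

Given a lift $\sigma$, the maps $\sigma_u=(1-u)\,\mathrm{id}+u\sigma$ are lifts for all $u$ in a neighbourhood of $[0,1]$. The claim, applied to $\omega_t=\sigma_{u+t}\circ\sigma_u^{-1}$, shows that $u\mapsto r(\sigma_u)$ has derivative zero at every point of $[0,1]$. So $r(\sigma)=r(\mathrm{id})=1$.
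\end{proof}

\begin{proof}[Proof of Proposition \ref{P6}]
Suppose first that $\Phi$ is direct. Let $\gamma\in\cU_A$, and let $\rho\in(0,1)$ be the number for which $\ins\gamma\setminus K$ is conformally equivalent to $\{\rho<|z|<1\}$. Choose a direct map $\sigma$ from this round annulus onto $\U\setminus f_\gamma^{-1}(K)$. By Schwarz reflection in $\T$, it defines a $\rho$-regular element of $G$, and $K_\rho^\sigma=f_\gamma^{-1}(K)$. Lemmas \ref{L7} and \ref{L8} give
$$p\big(f_\gamma^{-1}(K)\big)=h(\rho).$$
By (\ref{ring}), the pair $(\Phi(\gamma),K')$ has the same $\rho$ as $(\gamma,K)$. So the weight of $\gamma$ on the left of (\ref{key}) equals the weight of $\Phi(\gamma)$ on the right. Since (\ref{key}) is an identity between measures and the weights are positive, we may divide by them. This proves the proposition for direct maps.

Now let $\iota(z)=1/z$ and $\nu^*=\iota\circ\nu$, which is a measure on $\Lambda$. We show that $\nu^*=\nu$. Let $\Psi:V\to V'$ be normalized, and let $B$ be an annular region around the origin with $\overline B\subset V$. The map $\iota\circ\Psi\circ\iota$ is direct on $\iota(B)$, so the first part gives $\Psi\circ(\nu^*1_{\cU_B})=\nu^*1_{\cU_{\Psi(B)}}$. By (C), $\Psi\circ\nu^*_V=\nu^*_{V'}$. Next, put $R^*(\gamma)=R(\iota(\gamma))$. Dilating $\gamma$ by $e^t$ adds $t$ to $\log R$ and subtracts $t$ from $\log R^*$. By Fubini's theorem and the scale invariance of $\nu$,
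\begin{align*}
c(\nu^*)&=\int_\R\nu\big(0\le\log R^*<1,\ 0\le t+\log R<1\big)\,dt\\
&=\int_\R\nu\big(0\le t+\log R^*<1,\ 0\le\log R<1\big)\,dt=c(\nu).
\end{align*}
Thus $\nu^*$ is admissible, and Lemma \ref{L4} gives $\nu^*=\nu$.

Finally, if $\Phi$ is not direct, then $\iota\circ\Phi$ is. The proposition holds for $\iota\circ\Phi$ and for $\iota$, and hence for $\Phi$.
\end{proof}

\section{Arbitrary domains and Riemann surfaces}\label{S6}

It remains to patch annular regions together.

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is Proposition \ref{P3}, and we saw in Section \ref{S4} that $\mu$ is non-trivial. Let $\Phi$ be a conformal map on a domain $D$. If $A$ is an annular region with $\overline A\subset D$, then $\Phi(A)$ is also an annular region. By Proposition \ref{P6}, the measures $\mu_D$ and $\Phi^{-1}\circ\mu_{\Phi(D)}$ have the same restriction to $\cU_A$. By (C), they are equal.
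\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Call a domain $O$ of a Riemann surface $S$ \emph{planar} if there is a conformal map $\varphi:O\to\C$. In that case, put $m_O=\varphi^{-1}\circ\mu_{\varphi(O)}$. By Theorem \ref{T1}, this measure does not depend on $\varphi$, and its restriction to the loops in a subdomain $O'$ is $m_{O'}$. So the measures of two planar domains agree on the loops in each component of their intersection.

Since $S$ is orientable, every loop in $S$ has a neighbourhood homeomorphic to an annulus. This neighbourhood is planar by the uniformization theorem. Fix a countable base of connected open sets of $S$, and list as $O_1,O_2,\dots$ the finite unions of them that are planar domains. By compactness, every loop lies in some $O_n$. Define
$$\mu_S=\sum_{n\ge1}m_{O_n}1_{\{\gamma\not\subset O_j\text{ for all }j<n\}}.$$
The restriction of $\mu_S$ to the loops in any planar domain $O$ is $m_O$, and no other measure has this property. The property is preserved by conformal isomorphisms and by passing to a subdomain of $S$. So the family $(\mu_S)$ satisfies conformal restriction. It is non-trivial because $\mu_\C=\mu$.

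Let $(\mu'_S)$ be another non-trivial family that satisfies conformal restriction. By Theorem \ref{T1}, $\mu'_\C=\alpha\mu$ for some $\alpha>0$. The restriction of $\mu'_S$ to the loops in any planar domain $O\subset S$ is then $\alpha m_O$. Hence $\mu'_S=\alpha\mu_S$ for all $S$.
\end{proof}

\end{document}
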